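\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[linktocpage=true]{hyperref}
\hypersetup{colorlinks,linkcolor=blue,urlcolor=cyan,citecolor=blue}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\nplus}{\mathfrak n_+}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\mathbf i}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\rank}{\operatorname{rank}}
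\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\gr}{\mathrm{gr}}

\title[Preprojective Convolution Algebras without Folding]
{Generalized Preprojective Convolution Algebras and Kac--Moody Positive Parts without Folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shi proved that, under a gcd condition on $D$, the convolution algebra of the generalized preprojective algebra $\Pi(C,D)$ is the enveloping algebra of the positive part of a Kac--Moody algebra. We give a short direct proof. Injectivity follows from a formula expressing the bracket with a negative Chevalley generator as a difference of Euler integrals over extensions. The proof uses no auxiliary quiver, no folding embedding, and no earlier realization theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}
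By the work of Ringel and Green \cite{Rin90,Gr95}, counting flags of representations over finite fields produces the positive part of a quantum group. Euler characteristics of complex flag varieties produce the enveloping algebra $U(\nplus)$ instead. For symmetric Cartan matrices this is due to Schofield \cite{Sch91} in the case of quivers, and to Lusztig \cite{Lus91,Lus00} in the case of preprojective algebras.

Geiss, Leclerc, and Schr\"oer \cite{GLS17} attached algebras $H(C,D,\Omega)$ and $\Pi(C,D)$ to a symmetrizable Cartan matrix $C$ with symmetrizer $D$. The convolution algebra of $H(C,D,\Omega)$ is $U(\nplus(C))$, by \cite{GLS16} in Dynkin type and by Fei \cite{Fei26} in general. In the convolution algebra $\M(C,D)$ of $\Pi(C,D)$, the Serre relations of $C$ can fail \cite{GLS18}. Shi \cite{Shi26} found the Cartan matrix that takes the place of $C$.

\subsection{Main result}
For $C=(c_{ij})_{i,j\in I}$ and $D=\diag(d_i)_{i\in I}$, Shi's matrix $A=(a_{ij})$ is given by
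\[
 a_{ii}=2,\qquad a_{ij}=\lambda_ic_{ij}\quad(i\ne j),\qquad\text{where }\lambda_i=\min(d_i,2).
\]
It is symmetrized by $\diag(2d_i/\lambda_i)$. Denote by $\theta_i$ the standard generators of $\M(C,D)$, and by $\mathfrak l(C,D)$ the Lie algebra they generate. We give a new proof of the main theorem of \cite{Shi26}.

\begin{introtheorem}[{\cite[Theorem~2.10]{Shi26}}]\label{thm:main}
Let $C$ be a symmetrizable generalized Cartan matrix and $D$ a positive integral symmetrizer such that
\begin{equation}\tag{E}\label{eq:E}
 \gcd(d_i,d_j)>1\qquad\text{for all $i,j$ with $c_{ij}<0$, $d_i>1$ and $d_j>1$.}
\end{equation}
Then there is a unique isomorphism of rank-graded Hopf algebras
\[
 \Phi\colon U(\nplus(A))\xrightarrow{\;\sim\;}\M(C,D),\qquad e_i\longmapsto\theta_i,
\]
and it maps $\nplus(A)$ isomorphically onto $\mathfrak l(C,D)$.
\end{introtheorem}

Shi also proves that \eqref{eq:E} is necessary. That separate theorem is not treated here.

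The difficulty in Theorem~\ref{thm:main} is injectivity. The proof in \cite{Shi26}, which is related to \cite[Appendix~A]{Fei26}, builds a covering quiver from three kinds of edges. It checks for each kind that the quiver folds to $A$ and that its representations give $\Pi(C,D)$-modules. It then compares flag varieties, and concludes by Schofield's theorem and the folding embedding of Hubery and Demonet \cite{Hub02,Dem11}.

We argue by induction on height instead. We use graded modules whose degrees lie in fixed intervals, which we call test modules. For a test module $X$ and $u\in\nplus(A)$ of height at least two, we prove
\begin{equation}\label{eq:commutator}
 \Phi([u,f_i])(X)=\sum_b\Bigl(J_{E_{i,b},X}\bigl(\Phi(u)\bigr)-J_{X,E_{i,b}}\bigl(\Phi(u)\bigr)\Bigr).
\end{equation}
Here the $E_{i,b}$ are the test modules of rank one at $i$, and $J_{M,N}$ is an Euler integral over graded extensions of $M$ by $N$. These extensions are again test modules. So if $\Phi(u)$ vanishes on all test modules, then so does each $\Phi([u,f_i])$, and induction gives $u=0$.

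The only outside inputs are the basic properties of Euler characteristics, the Hopf structure of $\M(C,D)$, and the textbook facts on $\nplus(A)$ recalled in Section~\ref{sec:preliminaries}. In particular, Lusztig's theorem, where $D$ is the identity matrix, is proved along with the rest.

Several ideas come from earlier work. Section~\ref{sec:serre} is a condensed form of the splitting argument of \cite[Section~3]{Shi26}, which adapts \cite[Lemma~6.3]{GLS18}. Test modules are a uniform variant of the modules $F(V)$ of \cite[Section~4]{Shi26}. From there we take the vanishing of relations for degree reasons and the passage to graded flags; see also \cite[Appendix~A]{Fei26}. Lemma~\ref{lem:extensions} is a flag analogue of the projective Green formula of Xiao and Xu \cite{XX07}, and its fibers are computed as in Lusztig's treatment of restriction \cite{Lus91}. For hereditary algebras, brackets with $f_i$ are described by extensions in the root category constructions \cite{PX00,XXZ06}. Proving injectivity by showing that the kernel is stable under the $f_i$ is a classical strategy; as we recall it, it also underlies Schofield's unpublished argument. Our contribution is to run this strategy directly on $\Pi(C,D)$-modules by means of \eqref{eq:commutator}.

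\subsection{Organization}
Section~\ref{sec:preliminaries} fixes notation and states the quoted results. Section~\ref{sec:serre} constructs the surjection $\Phi$. Section~\ref{sec:injectivity} proves \eqref{eq:commutator} and deduces Theorem~\ref{thm:main}.

\section{Preprojective algebras, convolution, and Kac--Moody algebras}\label{sec:preliminaries}
Modules are left modules of finite dimension over $\C$.

\subsection{Generalized preprojective algebras}
For $c_{ij}<0$ put
\[
 g_{ij}=\gcd(|c_{ij}|,|c_{ji}|),\qquad f_{ij}=|c_{ij}|/g_{ij},\qquad k_{ij}=\gcd(d_i,d_j),
\]
so that $d_j=k_{ij}f_{ij}$. The quiver $\overline Q$ has vertex set $I$, a loop $\eps_i$ at each vertex, and arrows $\alpha_{ij}^{(g)}\colon j\to i$ for $c_{ij}<0$ and $1\le g\le g_{ij}$. The algebra $\Pi=\Pi(C,D)$ of \cite{GLS17} is $\C\overline Q$ modulo the nilpotency, commutativity and mesh relations
\begin{gather*}
 \eps_i^{d_i}=0,\qquad\eps_i^{f_{ji}}\alpha_{ij}^{(g)}=\alpha_{ij}^{(g)}\eps_j^{f_{ij}},\\
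 \sum_{j:\,c_{ij}<0}s_{ij}\sum_{g=1}^{g_{ij}}\sum_{q=0}^{f_{ji}-1}
 \eps_i^q\alpha_{ij}^{(g)}\alpha_{ji}^{(g)}\eps_i^{f_{ji}-1-q}=0,
\end{gather*}
where the signs $s_{ij}=-s_{ji}=\pm1$ come from an orientation $\Omega$ of $C$.

Let $H_i=\C[\eps_i]/(\eps_i^{d_i})$. A module $X$ is \emph{locally free} if each $X_i$ is free over $H_i$. Its \emph{rank} is then $\sum_i(\rank_{H_i}X_i)\mathbf e_i\in\Z^I$. The locally free module of rank $\mathbf e_i$ is denoted by $E_i$.

For a word $\bi=(i_1,\ldots,i_r)$, let $\Fl_\bi(X)$ be the constructible set of flags of submodules $0=F^0\subset\cdots\subset F^r=X$ with $F^s/F^{s-1}\cong E_{i_s}$. As the $H_i$ are self-injective, this condition says that each $F^s$ is locally free of rank $\mathbf e_{i_1}+\cdots+\mathbf e_{i_s}$.

\subsection{The convolution algebra}
Let $\chi$ be the Euler characteristic with compact support, and put $\int\phi\,d\chi=\sum_{c\in\C}c\,\chi(\phi^{-1}(c))$ for a constructible function $\phi$. Besides additivity, we use two standard properties.
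\begin{itemize}
\item \emph{Fubini} \cite{Mac74}. If a map $\pi\colon W\to\Sigma$ of constructible sets is a morphism on each piece of a finite stratification, then $\chi(W)=\int_{S\in\Sigma}\chi(\pi^{-1}(S))\,d\chi$.
\item \emph{Localization} \cite[Corollary~2]{BB73}. If $\C^\times$ acts on a variety and $W$ is a stable constructible subset, then $\chi(W)=\chi(W^{\C^\times})$.
\end{itemize}

Isomorphism-invariant constructible functions on the module varieties of $\Pi$ form an algebra under $(\phi*\psi)(X)=\int_{U\subseteq X}\phi(U)\psi(X/U)\,d\chi$. Let $\theta_i$ be the characteristic function of the class of $E_i$. Then $\M=\M(C,D)$ is the unital subalgebra generated by the $\theta_i$, graded by $\deg\theta_i=\mathbf e_i$. It is spanned by the functions
\[
 \theta_\bi=\theta_{i_1}*\cdots*\theta_{i_r},\qquad\theta_\bi(X)=\chi(\Fl_\bi(X)).
\]
Hence an element of degree $\mathbf r$ is supported on locally free modules of rank $\mathbf r$.

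\begin{proposition}[{\cite[Section~2.5]{GLS18}, after \cite[Section~4]{GLS16}}]\label{prop:hopf}
The algebra $\M$ is a Hopf algebra in which the $\theta_i$ are primitive. Primitive elements vanish on decomposable modules. If $P(\M)$ is the Lie algebra of primitive elements, the natural map $U(P(\M))\to\M$ is an isomorphism.
\end{proposition}

\subsection{Kac--Moody algebras}
Let $e_i,f_i$ be the Chevalley generators of $\mathfrak g(A)$, with $[e_i,f_j]=\delta_{ij}h_i$ and $[h_i,e_j]=a_{ij}e_j$. We grade $\nplus=\nplus(A)$ by \emph{height}, each $e_i$ having height one. If $u\in\nplus$ has height $r\ge2$, then $[u,f_i]$ lies in the part of $\nplus$ of height $r-1$.

\begin{proposition}[{\cite[Theorem~9.11 and Lemma~1.5]{Kac90}}]\label{prop:kac}
\leavevmode
\begin{enumerate}
\item \textup{(Gabber--Kac)} The algebra $U(\nplus)$ is presented by the generators $e_i$ and the relations $(\ad e_i)^{1-a_{ij}}e_j=0$ for $i\ne j$.
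\item If $u\in\nplus$ and $[u,f_i]=0$ for all $i$, then $u=0$.
\end{enumerate}
\end{proposition}

\section{The Serre relations and the canonical surjection}\label{sec:serre}
Condition \eqref{eq:E} is not needed in this section.

\begin{lemma}\label{lem:splitting}
Let $i\ne j$ and $r>\lambda_i|c_{ij}|$. Every locally free $\Pi$-module $X$ of rank $r\mathbf e_i+\mathbf e_j$ is decomposable.
\end{lemma}

\begin{proof}
This is clear if $c_{ij}=0$, so let $c_{ij}<0$. For an $H_i$-module $B$, let $\mu(B)$ be the number of Jordan blocks of $\eps_i$. Thus $\mu(B)=\dim B/\eps_iB=\dim\soc B=\mu(B^*)$.

Let $B\subseteq X_i$ be the $H_i$-submodule generated by the images of the $\alpha_{ij}^{(g)}$. Let $B'\subseteq X_i^*$ be the one generated by the images of the transposes of the $\alpha_{ji}^{(g)}$. If $y$ generates $X_j$, the commutativity relations show that the vectors $\alpha_{ij}^{(g)}\eps_j^qy$ with $0\le q<f_{ij}$ generate $B$. So $\mu(B)\le|c_{ij}|$, and the transposed relations give $\mu(B')\le|c_{ij}|$. If $d_i=1$, the mesh relation at $i$ says that the arrows form a complex $X_i\to X_j^{\oplus g_{ij}}\to X_i$. Its maps have ranks $\mu(B')$ and $\mu(B)$, and its middle term has dimension $|c_{ij}|$. For every value of $d_i$ we therefore have
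\[
 \mu(B)+\mu(B')\le\lambda_i|c_{ij}|<r.
\]

The annihilator $K\subseteq X_i$ of $B'$ is a $\Pi$-submodule of $X$, and $X_i/B$ is a quotient $\Pi$-module of $X$. Since $X_i/K\cong(B')^*$, the image of $K$ in $X_i/\eps_iX_i$ has dimension $r-\mu(B')$. Multiplication by $\eps_i^{d_i-1}$ identifies $X_i/\eps_iX_i$ with $\soc X_i$, so
\[
 \dim\eps_i^{d_i-1}K=r-\mu(B')>\dim\soc B.
\]
Choose $x\in K$ with $\eps_i^{d_i-1}x\notin B$. Then $H_ix\cong E_i$, and the composite $H_ix\to X\to X_i/B$ is injective. It has a retraction because $H_i$ is self-injective. Hence $E_i$ is a proper direct summand of $X$.
\end{proof}

\begin{proposition}\label{prop:surjection}
There is a unique homomorphism of rank-graded Hopf algebras $\Phi\colon U(\nplus)\to\M$ with $\Phi(e_i)=\theta_i$. It is surjective.
\end{proposition}

\begin{proof}
For $i\ne j$, the function $(\ad\theta_i)^{1-a_{ij}}\theta_j$ is primitive of degree $(1+\lambda_i|c_{ij}|)\mathbf e_i+\mathbf e_j$. It vanishes by Proposition~\ref{prop:hopf} and Lemma~\ref{lem:splitting}, so Proposition~\ref{prop:kac}(1) gives an algebra homomorphism $\Phi$. The other assertions hold because the $e_i$ and the $\theta_i$ are primitive generators of degree $\mathbf e_i$.
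\end{proof}

\section{Injectivity of the canonical surjection}\label{sec:injectivity}
From now on we assume \eqref{eq:E}.

\subsection{Test modules}
Put $L=2\lcm(d_i:i\in I)$ and define the positive integers
\[
 L_i=\lambda_iL,\qquad m_i=\frac{L_i}{d_i},\qquad
 \ell_{ij}=\ell_{ji}=\frac{\lambda_i\lambda_jL}{2k_{ij}}\quad(c_{ij}<0).
\]
They satisfy
\begin{equation}\label{eq:numerics}
 f_{ij}m_j=L_j/k_{ij},\qquad 2\ell_{ij}=\lambda_if_{ij}m_j,\qquad
 \ell_{ij}\le\min(L_i,L_j)/k_{ij}.
\end{equation}
Grade the path algebra $\C\overline Q$ by
\[
 \deg\eps_i=m_i,\qquad\deg\alpha_{ij}^{(g)}=L_i-\ell_{ij}.
\]

\begin{definition}
A \emph{test module} is a $\Z$-graded representation $X$ of $\overline Q$ such that each $X_i=\bigoplus_wX_i[w]$ is a free $H_i$-module concentrated in degrees $0\le w<L_i$.
\end{definition}

The definition imposes no equations on the arrows $\alpha_{ij}^{(g)}$. The next lemma is the only place where \eqref{eq:E} is used.

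\begin{lemma}\label{lem:relations}
Every test module is a $\Pi$-module.
\end{lemma}

\begin{proof}
A path of degree at least $L_i$ that ends at $i$ acts as zero. Write $k=k_{ij}$. The two sides of a commutativity relation have degrees $L_i-\ell_{ij}+L_i/k$ and $L_i-\ell_{ij}+L_j/k$, which are at least $L_i$ by \eqref{eq:numerics}. A path through $j$ in the mesh relation at $i$ has degree $L_i+\delta$, where
\[
 \delta=L_j-2\ell_{ij}+(f_{ji}-1)m_i
 =L_j\Bigl(1-\frac{\lambda_i}{k}\Bigr)+L_i\Bigl(\frac1k-\frac1{d_i}\Bigr).
\]
If $k\ge\lambda_i$, both summands are nonnegative. Otherwise $k=1$ and $d_i\ge2$. Then \eqref{eq:E} forces $d_j=1$, and $\delta=L(1-2/d_i)\ge0$.
\end{proof}

Let $X$ be a test module. Lifting a homogeneous basis of $X_i/\eps_iX_i$ gives a homogeneous $H_i$-basis of $X_i$. The degree $b$ of a basis vector satisfies $b+(d_i-1)m_i<L_i$, that is, $b<m_i$. Hence
\begin{equation}\label{eq:free}
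 X_i=H_i\otimes_\C\bigoplus_{0\le b<m_i}X_i[b].
\end{equation}
In these terms, an $H_i$-linear map of degree zero has the form $1\otimes\varphi$. So kernels, images and cokernels of degree zero homomorphisms of test modules are test modules. For $0\le b<m_i$, let $E_{i,b}$ be the test module $E_i$ with its generator in degree $b$.

Let $\Fl^\gr_\bi(X)\subseteq\Fl_\bi(X)$ be the set of flags whose terms are graded, and hence are test modules. Let $t\in\C^\times$ act on $X_i[w]$ by $t^w$. This operator conjugates every arrow and loop to a nonzero multiple of itself, so it permutes the locally free submodules of each rank. The fixed flags are the graded ones, and localization gives
\begin{equation}\label{eq:graded}
 \theta_\bi(X)=\chi(\Fl^\gr_\bi(X)).
\end{equation}

\subsection{The Cartan matrix}
For test modules $M$ and $N$, define the vector spaces
\begin{align*}
 R(M,N)&=\bigoplus_{j\in I}\{\text{$H_j$-linear maps $M_j\to N_j$ of degree $0$}\},\\
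 Z(M,N)&=\bigoplus_{\alpha\colon j\to j'}\{\text{$\C$-linear maps $M_j\to N_{j'}$ of degree $\deg\alpha$}\},
\end{align*}
where $\alpha$ runs over the arrows of $\overline Q$ that are not loops. By \eqref{eq:free}, their dimensions are additive on short exact sequences in each variable. Put
\[
 \langle M,N\rangle=\dim R(M,N)-\dim Z(M,N).
\]

\begin{lemma}\label{lem:cartan}
For every test module $U$ and every $i\in I$,
\[
 \sum_{0\le b<m_i}\bigl(\langle E_{i,b},U\rangle+\langle U,E_{i,b}\rangle\bigr)
 =\sum_{j\in I}a_{ij}\rank_{H_j}U_j.
\]
\end{lemma}

\begin{proof}
Put $G=\bigoplus_bE_{i,b}$. By \eqref{eq:free}, both $R(G,U)$ and $R(U,G)$ have dimension $\rank_{H_i}U_i$. This accounts for the term $j=i$.

Let $c_{ij}<0$ and $\ell=\ell_{ij}$. The space $G_i$ is one-dimensional in each degree $0\le w<L_i$, and $\ell\le\min(L_i,L_j)$. So an arrow $i\to j$ contributes $\sum_{L_j-\ell\le w<L_j}\dim U_j[w]$ to $\dim Z(G,U)$, and an arrow $j\to i$ contributes $\sum_{0\le w<\ell}\dim U_j[w]$ to $\dim Z(U,G)$. By \eqref{eq:free}, on $0\le w<L_j$ the function $\dim U_j[w]$ agrees with an $m_j$-periodic function $\nu$ on $\Z$ whose sum over a period is $\rank_{H_j}U_j$. Since $m_j$ divides $L_j$ and $2\ell=\lambda_if_{ij}m_j$, the two contributions add up to
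\[
 \sum_{-\ell\le w<\ell}\nu(w)=\lambda_if_{ij}\rank_{H_j}U_j.
\]
There are $g_{ij}$ such pairs of arrows, and $\lambda_if_{ij}g_{ij}=-a_{ij}$.
\end{proof}

\subsection{Flags in extensions}
For $z\in Z(M,N)$, let $Y_z$ be the test module $N\oplus M$ on which the loops act diagonally and any other arrow $\alpha$ acts by
\[
 \begin{pmatrix}N(\alpha)&z_\alpha\\0&M(\alpha)\end{pmatrix}.
\]
For $t\in\C^\times$, the map $\tau_t=t\,\mathrm{id}_N\oplus\mathrm{id}_M$ is an isomorphism $Y_z\to Y_{tz}$. We may therefore define
\[
 J_{M,N}(\phi)=\int_{[z]\in\mathbb PZ(M,N)}\phi(Y_z)\,d\chi\qquad(\phi\in\M).
\]

Fix a word $\bi$. Let $\Sigma\subseteq\Fl^\gr_\bi(N\oplus M)$ be the set of \emph{split} flags, those of the form $S=(N^s\oplus M^s)_s$. For $S\in\Sigma$, let $Z_S\subseteq Z(M,N)$ and $R_S\subseteq R(M,N)$ be the subspaces of maps that send $M^s$ into $N^s$ for all $s$. Put
\[
 \rho_{M,N}(S)=\dim Z_S+\dim R(M,N)-\dim R_S.
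\]
Exchanging $M$ and $N$ gives a second function $\rho_{N,M}$ on the same set $\Sigma$.

\begin{lemma}\label{lem:extensions}
For all test modules $M$ and $N$,
\[
 J_{M,N}(\theta_\bi)-J_{N,M}(\theta_\bi)=\int_\Sigma(\rho_{M,N}-\rho_{N,M})\,d\chi.
\]
\end{lemma}

\begin{proof}
We count in two ways the nontrivial orbits of $\C^\times$ on
\[
 W=\{(z,F):z\in Z(M,N),\ F\in\Fl^\gr_\bi(Y_z)\},\qquad t\cdot(z,F)=(tz,\tau_tF).
\]
Given $(z,F)\in W$, let $N^s$ and $M^s$ be the kernel and the image of $F^s\to M$. They are test modules whose ranks add up to that of $F^s$. So $\pi(z,F)=(N^s\oplus M^s)_s$ defines a $\C^\times$-invariant map $\pi\colon W\to\Sigma$. It is a morphism on each stratum where the ranks of the $N^s$ are constant.

\smallskip\noindent\textbf{Step 1: the fibers of $\pi$.}
Let $\pi(z,F)=S$. By \eqref{eq:free}, each $M_j$ has a homogeneous $H_j$-basis adapted to the chain $(M_j^s)_s$. Lift each basis vector $v$ to a homogeneous element $v+\eta(v)\in F^s_j$ with $\eta(v)\in N_j$, where $s$ is minimal with $v\in M^s$. This defines $\eta\in R(M,N)$, which we extend by zero on $N$, and $F=(1+\eta)S$. The flag $F$ determines $\eta$ exactly modulo $R_S$.

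Conversely, let $z$ and $\eta$ be arbitrary, and put $(\partial\eta)_\alpha=N(\alpha)\eta-\eta M(\alpha)$. Then $1+\eta$ is a graded isomorphism $Y_{z+\partial\eta}\to Y_z$. So $(1+\eta)S$ belongs to $\Fl^\gr_\bi(Y_z)$ if and only if $z+\partial\eta\in Z_S$. For any complement $R'_S$ of $R_S$ in $R(M,N)$, we obtain a bijective morphism
\begin{equation}\label{eq:fiber}
 Z_S\oplus R'_S\longrightarrow\pi^{-1}(S),\qquad
 (y,\eta)\longmapsto\bigl(y-\partial\eta,\,(1+\eta)S\bigr).
\end{equation}
Its source is a vector space of dimension $\rho_{M,N}(S)$. It sends $0$ to $(0,S)$, and it carries scalar multiplication to the action of $\C^\times$.

\smallskip\noindent\textbf{Step 2: orbit representatives.}
Fix bases of $Z(M,N)$ and $R(M,N)$, and call a nonzero vector \emph{normalized} if its first nonzero coordinate is $1$. Take for $R'_S$ the first coordinate subspace, in a fixed order, that is complementary to $R_S$. Let $\mathcal N$ be the set of flags in $\Fl^\gr_\bi(N\oplus M)$ of the form $(1+\eta)S$ with $S\in\Sigma$ and $\eta\in R'_S$ normalized. It is constructible by Chevalley's theorem. By \eqref{eq:fiber}, it is a set of representatives for the orbits of non-split flags in $\Fl^\gr_\bi(N\oplus M)$. Only these two properties of $\mathcal N$ are used below.

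\smallskip\noindent\textbf{Step 3: the two counts.}
The constructible set
\[
 W'=\{(z,F)\in W:z\text{ is normalized}\}\ \sqcup\ (\{0\}\times\mathcal N)
\]
is a set of representatives for the orbits in $W\setminus(\{0\}\times\Sigma)$. Its preimage under \eqref{eq:fiber} therefore maps bijectively onto $\mathbb P(Z_S\oplus R'_S)$, and so $\chi(W'\cap\pi^{-1}(S))=\rho_{M,N}(S)$. Compute $\chi(W')$ by Fubini, once by projecting to $z$ and using \eqref{eq:graded}, and once along $\pi$. This gives
\[
 J_{M,N}(\theta_\bi)+\chi(\mathcal N)=\int_\Sigma\rho_{M,N}\,d\chi.
\]
Scaling $M$ by $t$ has the same effect on flags in $N\oplus M$ as scaling $N$ by $t^{-1}$. Exchanging $M$ and $N$ thus leaves the orbits of non-split flags unchanged, and the last identity holds for $(N,M)$ with the same set $\mathcal N$. Subtracting the two identities proves the lemma.
\end{proof}

\subsection{The commutator formula}

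\begin{proposition}\label{prop:commutator}
Let $u\in\nplus$ be homogeneous of height at least two. For every $i\in I$ and every test module $X$,
\[
 \Phi([u,f_i])(X)=\sum_{0\le b<m_i}\bigl(J_{E_{i,b},X}-J_{X,E_{i,b}}\bigr)\bigl(\Phi(u)\bigr).
\]
\end{proposition}

\begin{proof}
For a word $\bi$, let $\bi\setminus p$ be the word with the $p$th letter removed, and put $n_p=\sum_{s<p}a_{i,i_s}$. Apply Lemma~\ref{lem:extensions} to $E=E_{i,b}$ and $X$. In a split flag $(X^s\oplus E^s)_s$, the term $E^s$ jumps from $0$ to $E$ at a position $p$ with $i_p=i$, and there $X^{p-1}=X^p$. Hence
\[
 \Sigma=\bigsqcup_{p:\,i_p=i}\Fl^\gr_{\bi\setminus p}(X),
\]
independently of $b$. Put $U=X^p$. A map from $E$ to $X$ respects the flag when it lands in $U$, and a map from $X$ to $E$ does so when it kills $U$. Therefore
\begin{align*}
 \rho_{E,X}&=\dim Z(E,U)+\dim R(E,X/U),\\
 \rho_{X,E}&=\dim Z(X/U,E)+\dim R(U,E).
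\end{align*}
By additivity,
\[
 \rho_{E,X}-\rho_{X,E}=\bigl(\dim R(E,X)-\dim Z(X,E)\bigr)-\bigl(\langle E,U\rangle+\langle U,E\rangle\bigr).
\]
Sum over $b$. The first bracket gives an integer $c$ that depends only on $X$ and $i$. The second gives $n_p$ by Lemma~\ref{lem:cartan}, since $U$ has rank $\sum_{s<p}\mathbf e_{i_s}$. Lemma~\ref{lem:extensions} and \eqref{eq:graded} now yield
\begin{equation}\label{eq:geometric}
 \sum_b\bigl(J_{E_{i,b},X}-J_{X,E_{i,b}}\bigr)(\theta_\bi)
 =\sum_{p:\,i_p=i}(c-n_p)\,\theta_{\bi\setminus p}(X).
\end{equation}
On the other hand, $e_jh_i=(h_i-a_{ij})e_j$ in $U(\mathfrak g(A))$, so the monomial $e_\bi=e_{i_1}\cdots e_{i_r}$ satisfies
\begin{equation}\label{eq:algebraic}
 [e_\bi,f_i]=\sum_{p:\,i_p=i}(h_i-n_p)\,e_{\bi\setminus p}.
\end{equation}
By the PBW theorem, $\psi(x+h_iy)=\Phi(x+cy)(X)$, for $x,y\in U(\nplus)$, is a well-defined linear form on $U(\nplus)\oplus h_iU(\nplus)$. By \eqref{eq:geometric}, \eqref{eq:algebraic} and linearity, the right side of the proposition equals $\psi([u,f_i])$. Since $[u,f_i]\in\nplus$, this is $\Phi([u,f_i])(X)$.
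\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that if $u\in\nplus$ is homogeneous of height $r$ and $\Phi(u)$ vanishes on all test modules, then $u=0$. For $r=1$ this follows from $\theta_i(E_{j,0})=\delta_{ij}$. Let $r\ge2$. Every $Y_z$ is a test module, so Proposition~\ref{prop:commutator} shows that $\Phi([u,f_i])$ vanishes on all test modules. By induction $[u,f_i]=0$ for all $i$, and $u=0$ by Proposition~\ref{prop:kac}(2).

As $\Phi$ is graded, the claim shows that it embeds $\nplus$ in $P(\M)$. The image is $\mathfrak l(C,D)$. By the PBW theorem and Proposition~\ref{prop:hopf}, the map $\Phi\colon U(\nplus)\to U(P(\M))\cong\M$ is injective. Together with Proposition~\ref{prop:surjection}, this proves the theorem.
\end{proof}

\begin{remark}
The same argument proves Fei's theorem \cite[Theorem~A.1]{Fei26} that the surjection of \cite[Theorem~1.1]{GLS16}, from $U(\nplus(C))$ onto the convolution algebra of $H(C,D,\Omega)$, is injective. That algebra has only the arrows $\alpha_{ij}^{(g)}$ with $(i,j)\in\Omega$, and no mesh relations. Take $L_i=L$, $m_i=L/d_i$ and $\ell_{ij}=L/k_{ij}$. Both sides of each commutativity relation then have degree $L$ and act as zero. In the proof of Lemma~\ref{lem:cartan} only one of the two intervals occurs. Its length is $f_{ij}m_j$, so the lemma holds with $C$ in place of $A$. The rest of this section is unchanged.
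\end{remark}

\end{document}
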